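\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\s}{{\rm S}}
\newcommand{\us}{{\underline\sigma}}
\newcommand{\ut}{{\underline\tau}}
\newcommand{\rb}{\overline\rho}
\newcommand{\Pb}{\overline P}
\newcommand{\spec}{{\rm spec}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{An Elementary Proof of the Resonance Expansion\\
for Collective Decoherence and Thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merkli, Berman and Sigal expanded the reduced density matrix of $N$ spins,
collectively coupled to a thermal Bose field, in terms of complex resonance
energies, with remainders controlled for all times. We give a short proof of
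this expansion. Wick's theorem leads to an exact equation with memory, whose
kernel we bound by comparison with a solvable scalar equation. A contraction
argument then shows that the reduced dynamics is a constant matrix times a
matrix exponential, up to an exponentially decaying error. What is left is
perturbation theory for one finite matrix.

We use no modular theory, no deformed Liouville operator and no inverse
Laplace transform, and the constants are explicit.
\end{abstract}

\section{Introduction}

{\bf Description of the problem.} The system $\s$ studied in \cite{MBS} is a
register of $N$ spins, with Hilbert space
${\cal H}_\s=({\mathbb C}^2)^{\otimes N}$ and Hamiltonian
\[
H_\s=\sum_{i,j=1}^NJ_{ij}S_i^zS_j^z+\sum_{j=1}^NB_jS_j^z ,
\qquad J_{ij}\in{\mathbb R},\quad B_j\ge0 .
\]
It interacts with a free massless Bose field at inverse temperature $\beta$
through
\[
\lambda_1v_1\otimes\phi(g_1)+\lambda_2v_2\otimes\phi(g_2),\qquad
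v_1=\sum_{j=1}^NS_j^z,\quad v_2=\sum_{j=1}^NS_j^x .
\]
Here $S^z,S^x$ are Pauli matrices and $\phi(g)=2^{-1/2}(a^*(g)+a(g))$. We
write $|\lambda|^2=|\lambda_1|^2+|\lambda_2|^2$. As in \cite{MBS}, the initial
state is the product of an arbitrary density matrix $\rb_0$ of $\s$ and the
equilibrium state of the field.

We represent the latter by the vacuum $\Omega$ of the Fock space $\cal F$ over
$L^2({\mathbb R}\times S^2,\d u\,\d\Sigma)$ (the Araki--Woods
representation). A form factor $g$, written in spherical coordinates, is then
replaced by
\[
g_\beta(u,\Sigma)=\sqrt{\frac{u}{1-\e^{-\beta u}}}\ |u|^{1/2}
\begin{cases}g(u,\Sigma),&u\ge0,\\
\e^{\i\vartheta}\,\overline{g(-u,\Sigma)},&u<0,\end{cases}
\]
where $\vartheta$ is a fixed phase. The dynamics on
${\cal H}_\s\otimes{\cal F}$ is generated by
\[
H=H_0+V,\qquad H_0=H_\s+\d\Gamma(u),\qquad
V=\sum_{j=1,2}\lambda_jv_j\otimes\phi(g_{j\beta}).
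\]
More precisely, $H$ is the self-adjoint extension of this sum from the
finite-particle vectors in the domain of $H_0$; see \cite[Section 2.2]{DR} for
the standard construction. The reduced evolution of an observable $A$ of $\s$
is the partial vacuum expectation
\[
\Phi_tA=\langle\Omega|\,\e^{\i tH}(A\otimes1)\e^{-\i tH}\,|\Omega\rangle .
\]

We equip the matrices on ${\cal H}_\s$ with the Hilbert--Schmidt inner
product. Norms of maps such as $\Phi_t$ are operator norms on this Hilbert
space. For $\us\in\{\pm1\}^N$, let $\varphi_\us$ be the product eigenvector of
the $S_j^z$, and let $E(\us)$ be its energy. The matrices
$\varphi_{\ut,\us}=|\varphi_\ut\rangle\langle\varphi_\us|$ form an orthonormal
basis of eigenvectors of the self-adjoint operator $L=[H_\s,\,\cdot\,]$, with
eigenvalues $e(\ut,\us)=E(\ut)-E(\us)$. The matrix elements of the reduced
density matrix are
\begin{equation}\label{elements}
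[\rb_t]_{\us,\ut}={\rm Tr}\,(\rb_0\,\Phi_t\varphi_{\ut,\us})
=\sum_{\us',\ut'}\langle\varphi_{\ut',\us'},\Phi_t\varphi_{\ut,\us}\rangle\,
[\rb_0]_{\us',\ut'} .
\end{equation}

\medskip
{\bf Discussion of main results.} The main theorem of \cite{MBS} (``Dynamics
of matrix elements'', Section 2.1 there) expresses \eqref{elements} as its
ergodic mean, plus a sum of exponentials $\e^{\i t\varepsilon}$, plus a faster
decaying remainder. The weights of the exponentials are given, up to
$O(N^2|\lambda|^2)$, by the eigenprojections of the level shift operators.
This is Theorem \ref{thm:main} below. Our proof has three steps.
\begin{itemize}
\item[-] Grouping Wick pairings into connected blocks gives
$\Phi'=\i L\Phi+K*\Phi$. If all operators are replaced by their norm bounds,
the sum over pairings becomes an explicit exponential which obeys an equation
of the same form. Differentiating that equation bounds $K$.
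\item[-] The equation $G=L-\i\int_0^\infty\e^{-\i sG}K(s)\,\d s$ is solved by
contraction. Its solution yields an exact identity
$\Phi+F*\Phi=\e^{\i tG}$, with $F$ small and exponentially decaying. Hence
$\Phi_t=W\e^{\i tG}$ up to a decaying error, where $W$ is close to $1$.
\item[-] The eigenvalues and eigenprojections of $G$ are read off from the
inverse of a $2\times2$ block matrix.
\end{itemize}

The first two steps give Theorem \ref{thm:gen}, which places no condition on
the spectrum of $H_\s$ or of the level shift operators. The formula of
\cite{MBS} tacitly assumes that each eigenvalue of a level shift operator
produces exactly one pure exponential. We state this as Condition (A3). It is
necessary for the formula, and we show by an example that it can fail. Theorem
\ref{thm:gen} describes the dynamics in that case too.

\medskip
{\bf Literature.} The proof in \cite{MBS} builds on \cite{MSB} and on the
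spectral approach of \cite{JP}. It uses a non-self-adjoint Liouville operator
constructed from modular data, its complex translation, a resolvent
representation of the propagator, and the Feshbach map. The later account
\cite{M1} also rests on spectral deformation. The papers \cite{KM,M2} use
Mourre theory, which allows less regular form factors and gives weaker
remainder estimates.

The closest work in method is that of De Roeck \cite{DR} and of De Roeck,
Fr\"ohlich and Pizzo \cite{DFP}. They avoid deforming the Liouville operator
by resumming the Dyson series in terms of connected diagrams, and we take this
idea from them. Related expansions are the polymer expansion of \cite{DK} and
the finite-order memory kernels of \cite{AN}. The scalar equation which we use
in place of diagram estimates is, up to normalization, the renewal equation
for the busy periods of an $M/G/\infty$ queue. It is familiar from the polaron
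problem \cite{MV,BP}.

The fixed point equation for $G$, with the factors in the opposite order, is
due to Nestmann, Bruch and Wegewijs \cite{NBW}. They also discuss the
``initial slip'' that corresponds to $W$. The same mechanism underlies
Ryabov's principal solutions of equations with small memory \cite{R}, and
integrating the tail of the kernel is a standard device for Volterra
equations. Our last step is a finite-dimensional case of the Feshbach method
used in \cite{MBS}. What we add is the short bound on $K$, and the combination
of these ideas into a complete proof that stays in the time domain until only
a matrix remains. No result of \cite{MBS} or \cite{MSB} is used.

\section{Results}

The standing assumptions of \cite{MBS} are the following.
\begin{itemize}
\item[{\bf (A1)}] $C_0N(|\lambda_1|+|\lambda_2|)<\Delta$, where $C_0$ is a
sufficiently large constant and $\Delta$ is the least distance between
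distinct eigenvalues of $L$ (with $\Delta=\infty$ if $L=0$).
\item[{\bf (A2)}] For some $\tau>0$ and $j=1,2$, the $L^2$-valued function
$\zeta\mapsto g_{j\beta}(\cdot+\zeta)$ extends analytically to $|\zeta|<\tau$.
\end{itemize}
The field enters only through its correlation functions
\[
C_{jk}(t)=\tfrac12\langle g_{j\beta},\e^{\i tu}g_{k\beta}\rangle
=\tfrac12\,\e^{\i t\zeta}\big\langle g_{j\beta}(\cdot+\overline\zeta),
\e^{\i tu}g_{k\beta}(\cdot+\zeta)\big\rangle .
\]
The second equality is a change of variables for real $\zeta$, and it extends
to $|\zeta|<\tau$ by analyticity. Fix $0<\omega'<\omega<\tau$. Taking
$\zeta=\i\omega$ gives
\begin{equation}\label{decay}
|C_{jk}(t)|\le c_\omega\e^{-\omega t}\quad(t\ge0),\qquad
c_\omega=\tfrac12\max_{j,\pm}\|g_{j\beta}(\cdot\pm\i\omega)\|^2 .
\end{equation}
The small parameter of this paper, which we take to be nonzero, is
\begin{equation}\label{alpha}
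\alpha=8c_\omega N^2|\lambda|^2/\omega .
\end{equation}

Let $v^\ell A=vA$ and $v^{\rm r}A=Av$. We set
\begin{align}
K_1(t)&=-\sum_{j,k}\lambda_j\lambda_k
\big(C_{jk}(t)v_j^\ell-\overline{C_{jk}(t)}\,v_j^{\rm r}\big)\,
\e^{\i tL}\,(v_k^\ell-v_k^{\rm r}),\label{K1}\\
\Lambda&=-\i\int_0^\infty\e^{-\i tL}K_1(t)\,\d t,\qquad
\Lambda_e=P_e\Lambda P_e,\label{lso}
\end{align}
where $P_e$ is the eigenprojection of $L$ for the eigenvalue $e$. The operator
$\Lambda_e$ on ${\rm Ran}\,P_e$ is the {\it level shift operator}. Appendix
\ref{app:lso} checks that it is the one defined in \cite{MBS}.

\subsection{Effective dynamics of $\s$}

\begin{theorem}[Effective generator]\label{thm:gen}
Assume {\rm(A2)} and $\alpha\le\omega/12$. There are operators $G$ and $W$
such that, for all $t\ge0$,
\begin{gather}
\|\Phi_t-W\e^{\i tG}\|\le\frac{4\alpha}{\omega}\,\e^{-(\omega-4\alpha)t},
\qquad\|W-1\|\le\frac{4\alpha}{\omega},\label{gen1}\\
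\|G-L\|\le2\alpha,\qquad\|G-L-\Lambda\|\le6\alpha^2/\omega.\label{gen2}
\end{gather}
Every eigenvalue $\varepsilon$ of $G$ satisfies
$0\le{\rm Im}\,\varepsilon\le2\alpha$, and the ergodic means
\[
\langle\!\langle[\rb_\infty]_{\us,\ut}\rangle\!\rangle
=\lim_{T\to\infty}\frac1T\int_0^T[\rb_t]_{\us,\ut}\,\d t
\]
exist.
\end{theorem}

By \eqref{gen1}, the Laplace transform $\int_0^\infty\e^{-\i zt}\Phi_t\,\d t$
equals $\i W(G-z)^{-1}$ plus a function analytic in
${\rm Im}\,z<\omega-4\alpha$. Its poles are the {\it resonance energies}.
Since $W$ is invertible, they are the eigenvalues of $G$, and a pole is simple
exactly when the eigenvalue is semisimple. They are determined by $\Phi_t$, so
they do not depend on the method used to construct them.

Let $\delta_e^{(s)}$, $s=1,\ldots,\nu(e)$, be the distinct eigenvalues of
$\Lambda_e$, and let $q_e^{(s)}$ be the spectral projections, extended by zero
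to $({\rm Ran}\,P_e)^\perp$. The statement in \cite{MBS} presupposes the
following.
\begin{itemize}
\item[{\bf (A3)}] Each $\Lambda_e$ is diagonalizable. At distance less than
$\Delta/2$ from $e$ there are at most $\nu(e)$ resonance energies, and they
are simple poles.
\end{itemize}
Indeed, $q_e^{(s)}$ is defined there through dual bases of the eigenspaces of
$\Lambda_e$ and $\Lambda_e^*$. Such bases exist only if $\delta_e^{(s)}$ is
semisimple, and then they give the spectral projection. The second sentence of
(A3) is a consequence of the expansion \eqref{main} itself. Thus (A3) excludes
no case in which that expansion is meaningful and true.

For diagonalizable $\Lambda_e$, let $\chi\ge1$ be the least number such that
\[
\|(\Lambda_e-z)^{-1}\|\le\chi/{\rm dist}(z,\spec\,\Lambda_e)
\quad\text{for all $e$ and all $z\notin\spec\,\Lambda_e$.}
\]
Let $d$ be the least distance between two distinct eigenvalues of the same
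$\Lambda_e$, with $d=\infty$ if there are no such pairs. Put
\[
r=\min\{\alpha,d/2\},\qquad\varkappa=\chi^2\alpha/r,\qquad
\theta=\omega^{-1}+\Delta^{-1}.
\]
Both $\Lambda_e$ and $\alpha$ are homogeneous of degree two in $\lambda$.
Hence $\varkappa$ depends on the couplings only through the ratio
$\lambda_1:\lambda_2$.

\begin{theorem}[Dynamics of matrix elements]\label{thm:main}
Assume {\rm(A1)--(A3)}, and let $\lambda_1:\lambda_2$ be fixed, or vary in a
set on which $\varkappa$ is bounded. There is a $\lambda_0>0$ such that the
following holds for $\max\{|\lambda_1|,|\lambda_2|\}<\lambda_0/\beta$. The
resonance energies can be labelled so that
\[
\varepsilon_e^{(s)}=e+\delta_e^{(s)}+O(|\lambda|^4),\qquad
0\le2\,{\rm Im}\,\varepsilon_e^{(s)}<\omega',
\]
and for all $\us,\ut$ and all $t\ge0$,
\begin{multline}\label{main}
[\rb_t]_{\us,\ut}-\langle\!\langle[\rb_\infty]_{\us,\ut}\rangle\!\rangle\\
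=\sum_{\{e,s:\ \varepsilon_e^{(s)}\ne0\}}\e^{\i t\varepsilon_e^{(s)}}
\Big[{\sum_{\us',\ut'}}^{*}
\langle\varphi_{\ut',\us'},q_e^{(s)}\varphi_{\ut,\us}\rangle
[\rb_0]_{\us',\ut'}+R_1\Big]+R_2(t).
\end{multline}
The star restricts the sum to $e(\us',\ut')=-e$. The term $R_1$ is independent
of $t$, and
\begin{equation}\label{rem}
|R_1|\le C_1N^2|\lambda|^2,\qquad
|R_2(t)|\le C_2N^2|\lambda|^2\e^{-\omega't},
\end{equation}
with $C_1=416\,c_\omega\varkappa\theta/\omega$ and $C_2=32\,c_\omega/\omega^2$.
Explicitly, it is enough that
\begin{equation}\label{small}
4\alpha<\min\{\omega',\omega-\omega'\},\qquad\varkappa\alpha\theta\le1/40 .
\end{equation}
If all eigenvalues of the $\Lambda_e$ are simple, then {\rm(A3)} follows from
\eqref{small}.
\end{theorem}

{\bf Remarks.} 1. Any $\omega'<\tau$ is allowed, which includes the range
$\omega'<\tau/2$ of \cite{MBS}. Condition (A1) is needed only to keep $\alpha$
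small compared with $\Delta$, and this is contained in \eqref{small}.

2. The constant $C_2$ does not depend on $N$ or $H_\s$. The constant $C_1$
depends on the register only through $\Delta$ and $\varkappa$. This dependence
is left implicit in \cite{MBS}; compare \cite{M1}, where diagonalizability is
assumed explicitly and the constants depend on the system. It cannot be
removed altogether, see Proposition \ref{prop:jordan} and the remark ending
Appendix \ref{app:ratio}.

3. For the form factors $h(\Sigma)|k|^{n-1/2}\e^{-|k|^2}$ considered in
\cite{MBS}, we may take $\omega=\pi/\beta$, and $c_\omega$ is then bounded for
$\beta\ge1$. The condition $\alpha\le\omega/12$ becomes
$N|\lambda|\le{\rm const}/\beta$. This accounts for the factor $1/\beta$ in
the threshold.

\subsection{Dependence on the ratio of the couplings}

The next two results are not needed for Theorem \ref{thm:main} and are proved
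in Appendix \ref{app:ratio}. The first deals with $\lambda_2/\lambda_1\to0$,
where $\varkappa$ typically diverges because the populations stop relaxing.

\begin{proposition}[Uniformity in the ratio]\label{prop:unif}
Suppose that flipping a single spin always changes $E(\us)$. On any set of
couplings where $\chi$ is bounded and $d\ge c\lambda_2^2$ for some $c>0$,
Theorem \ref{thm:main} holds with $\lambda_0$ and $C_1$ independent of
$\lambda_1:\lambda_2$.
\end{proposition}

For generic $J_{ij}$ and $B_j$, the eigenvalues of $H_\s$ and the nonzero
eigenvalues of $L$ are simple, and $\Lambda_0$ is $\lambda_2^2$ times a fixed
matrix. Under (A3), the proposition then covers all ratios at once. Without
some hypothesis on the level shifts, no such statement is possible.

\begin{proposition}[Failure of (A3)]\label{prop:jordan}
Let $N=1$, $H_\s=0$, $g_1=|k|^{-1/2}\e^{-|k|^2}$ and $g_2=\i|k|g_1$. Then
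{\rm(A1)} and {\rm(A2)} hold, but there are arbitrarily small couplings for
which $G$ is not diagonalizable. For these, $\Phi_t$ contains a term
proportional to $t\,\e^{\i t\varepsilon}$ with
$0\le{\rm Im}\,\varepsilon\le2\alpha$, so that \eqref{main}, \eqref{rem} fail
for some $\rb_0$.
\end{proposition}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:gen}}

We first derive an equation with memory, and then solve it. We write
$(X*Y)(t)=\int_0^tX(s)Y(t-s)\,\d s$ and $h(t)=\alpha\omega\,\e^{-\omega t}$.

\begin{proposition}[Memory kernel]\label{prop:kernel}
Assume {\rm(A2)}. For all values of the couplings,
\begin{equation}\label{memory}
\Phi'=\i L\Phi+K*\Phi,\qquad\Phi_0=1,
\end{equation}
with a kernel that satisfies, for almost every $t\ge0$,
\begin{equation}\label{Kbound}
\|K_1(t)\|\le h(t),\qquad\|K(t)-K_1(t)\|\le(\e^{2\alpha t}-1)\,h(t).
\end{equation}
In particular, $\|K(t)\|\le\alpha\omega\,\e^{-(\omega-2\alpha)t}$.
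\end{proposition}

{\it Proof. Wick expansion.} Let $V(t)$ and $A(t)$ be evolved with $H_0$. The
usual bound on field operators gives
$\|V(t_1)\cdots V(t_m)\,\psi\otimes\Omega\|\le c^m\sqrt{m!}\,\|\psi\|$. The
simplex $0<t_1<\cdots<t_m<t$ has volume $t^m/m!$, so iterating Duhamel's
formula gives an absolutely convergent series for
$\e^{-\i tH}\psi\otimes\Omega$. We insert it on both sides of $A$ and collect
equal orders:
\[
\Phi_tA=\sum_{m\ge0}\i^m\int_{0<t_1<\cdots<t_m<t}
\langle\Omega|\,[V(t_1),[\cdots[V(t_m),A(t)]\cdots]]\,|\Omega\rangle .
\]
Split each commutator into a left and a right multiplication, and apply Wick's
theorem. Only even orders $m=2n$ remain, each as a sum over the pairings of
$\{1,\ldots,2n\}$.

Consider a pair $p<p'$, with coupling indices $j$ and $k$. The field at $t_p$
belongs to the outer of the two commutators. If it multiplies from the left,
it stands to the left of the field at $t_{p'}$, and the contraction is
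$C_{jk}(t_{p'}-t_p)$. Otherwise it stands to the right, and the contraction is
the complex conjugate. The side on which the inner field acts plays no role.
Hence $\Phi_t$ is the sum over $n$ and over pairings, integrated over the
simplex, of the weights
\begin{equation}\label{weight}
(-1)^n\sum\e^{\i t_1L}\,Y_1\,\e^{\i(t_2-t_1)L}\,Y_2\cdots Y_{2n}\,
\e^{\i(t-t_{2n})L}.
\end{equation}
Here each pair $p<p'$ carries its own summation indices $j,k$, and
\[
Y_p=\lambda_j\big(C_{jk}(t_{p'}-t_p)v_j^\ell
-\overline{C_{jk}(t_{p'}-t_p)}\,v_j^{\rm r}\big),\qquad
Y_{p'}=\lambda_k(v_k^\ell-v_k^{\rm r}).
\]
The operators $\e^{\i tL}$ are unitary, and
$\|v_j^\ell\|=\|v_j^{\rm r}\|=N$. By \eqref{decay} and \eqref{alpha}, the norm
of \eqref{weight} is at most the {\it scalar weight}
$\prod h(t_{p'}-t_p)$, with one factor for each pair. Ordered times together
with a pairing are the same thing as an unordered family of $n$ intervals in
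$[0,t]$. The total scalar weight is therefore
\begin{equation}\label{Z}
Z(t)=\sum_{n\ge0}\frac1{n!}\Big(\iint_{0<s<s'<t}h(s'-s)\Big)^n
=\exp\int_0^t(t-s)h(s)\,\d s .
\end{equation}

{\it Connected pairings.} Call a pairing of $\{1,\ldots,2n\}$, $n\ge1$,
{\it connected} if no segment $\{1,\ldots,2m\}$ with $0<m<n$ is a union of its
pairs. Define $K(t)$ as the sum of \eqref{weight} over all connected pairings,
with $t_1=0$ and $t_{2n}=t$, integrated over the other times. Define $k(t)$ in
the same way from the scalar weights. The terms with $n=1$ are $K_1$ and $h$,
so
\begin{equation}\label{major}
\|K_1\|\le h,\qquad\|K-K_1\|\le k-h .
\end{equation}
Every nonempty pairing splits uniquely into a connected pairing of an initial
segment and an arbitrary pairing of the rest. Both kinds of weight factorize
accordingly. If $s$ and $s'$ are the first and last times of the initial
segment, we obtain
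\begin{align*}
Z(t)&=1+\iint_{0<s<s'<t}k(s'-s)\,Z(t-s'),\\
\Phi_t&=\e^{\i tL}+\iint_{0<s<s'<t}\e^{\i sL}K(s'-s)\,\Phi_{t-s'} .
\end{align*}
The first identity is a rearrangement of nonnegative terms. As
$1\le Z<\infty$, it shows that $k$ is locally integrable, and it justifies the
rearrangement in the second. Differentiation gives \eqref{memory} and
$Z'=k*Z$.

{\it The scalar kernel.} By \eqref{Z},
\[
Z'=\alpha Z-f\ge0,\qquad\text{where}\quad
f(t)=\alpha\,\e^{-\omega t}Z(t).
\]
Thus $Z(t)\le\e^{\alpha t}$, $f(t)\le\alpha\,\e^{-(\omega-\alpha)t}$ and
$-f'\le\omega f$. Differentiating the two expressions for $Z'$, we find
\[
\alpha Z'-f'=Z''=k+k*Z'=k+\alpha Z'-k*f
\]
almost everywhere. It follows that
\[
k=-f'+k*f\le\omega f+k*f .
\]
So $y(t)=\e^{(\omega-\alpha)t}k(t)$ satisfies
$y(t)\le\alpha\omega+\alpha\int_0^ty$, and Gronwall's inequality gives
$y(t)\le\alpha\omega\,\e^{\alpha t}$. This says that
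$k(t)\le\e^{2\alpha t}h(t)$. Now \eqref{Kbound} follows from \eqref{major}.
\qed

\medskip
{\it The generator.} Let $\alpha\le\omega/12$. On the ball
$\|G-L\|\le2\alpha$, Duhamel's formula gives, for real $s$,
\begin{gather*}
\|\e^{\i sG}\|\le\e^{2\alpha|s|},\qquad
\|\e^{\i sG}-\e^{\i sL}\|\le\e^{2\alpha|s|}-1,\\
\|\e^{\i sG}-\e^{\i s\widetilde G}\|\le|s|\,\e^{2\alpha|s|}\|G-\widetilde G\|.
\end{gather*}
Consider the map
\begin{equation}\label{T}
{\cal T}(G)=L-\i\int_0^\infty\e^{-\i sG}K(s)\,\d s .
\end{equation}
It sends the ball to itself, since
$\|{\cal T}(G)-L\|\le\alpha\omega/(\omega-4\alpha)\le2\alpha$. Its Lipschitz
constant is at most $\alpha\omega/(\omega-4\alpha)^2<1/2$. Let $G$ be its
fixed point. Writing
$\e^{-\i sG}K-\e^{-\i sL}K_1=\e^{-\i sG}(K-K_1)+(\e^{-\i sG}-\e^{-\i sL})K_1$
and using \eqref{Kbound}, we get
\[
\|G-L-\Lambda\|\le\int_0^\infty(\e^{4\alpha s}-1)h(s)\,\d s
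=\frac{4\alpha^2}{\omega-4\alpha}\le\frac{6\alpha^2}{\omega}.
\]
This proves \eqref{gen2}.

\medskip
{\it Removing the memory.} Set
$F(t)=\int_t^\infty\e^{\i(t-s)G}K(s)\,\d s$. Then
\[
F'=\i GF-K,\qquad F(0)=\i(G-L),\qquad
\|F(t)\|\le2\alpha\,\e^{-(\omega-2\alpha)t},
\]
where the middle equation is the fixed point equation. By \eqref{memory},
\[
(\Phi+F*\Phi)'=\i L\Phi+K*\Phi+F(0)\Phi+(\i GF-K)*\Phi=\i G\,(\Phi+F*\Phi).
\]
Consequently
\begin{equation}\label{key}
\Phi_t+(F*\Phi)(t)=\e^{\i tG}.
\end{equation}
We solve \eqref{key} by iteration. The $n$-fold convolution of $F$ has norm at
most $(2\alpha)^nt^{n-1}\e^{-(\omega-2\alpha)t}/(n-1)!$. Hence
${\cal R}=\sum_{n\ge1}(-F)^{*n}$ satisfies
$\|{\cal R}(t)\|\le2\alpha\,\e^{-(\omega-4\alpha)t}$, and
\[
\Phi_t=\e^{\i tG}+\int_0^t{\cal R}(s)\,\e^{\i(t-s)G}\,\d s
=\big(1+U(0)\big)\e^{\i tG}-U(t),
\]
where $U(t)=\int_t^\infty{\cal R}(s)\,\e^{\i(t-s)G}\,\d s$. Since
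\[
\|U(t)\|\le\frac{2\alpha}{\omega-6\alpha}\,\e^{-(\omega-4\alpha)t}
\le\frac{4\alpha}\omega\,\e^{-(\omega-4\alpha)t},
\]
we obtain \eqref{gen1} with $W=1+U(0)$.

Finally, $\Phi_tA$ is bounded in $t$ for each $A$, by unitarity of
$\e^{\i tH}$. As $\|W-1\|\le1/3$, the matrix $\e^{\i tG}$ is bounded for
$t\ge0$ as well. So the eigenvalues of $G$ have nonnegative imaginary parts,
and the real ones are semisimple. All of them lie within $2\alpha$ of
$\spec\,L$, because $L$ is self-adjoint. The time average of $\e^{\i tG}$
therefore converges to the spectral projection $\Pi$ of $G$ at zero, and that
of $\Phi_t$ converges to $W\Pi$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

It remains to compare the spectral data of $G$ with those of the $\Lambda_e$.
Let $M=G-L$, $\Pb_e=1-P_e$ and
\[
\eta=\max_e\Big\{\|P_eMP_e-\Lambda_e\|
+\frac2\Delta\,\|P_eM\Pb_e\|\,\|\Pb_eMP_e\|\Big\}.
\]
By \eqref{gen2}, we have $\eta\le8\alpha^2\theta$.

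\begin{proposition}[Spectral projections]\label{prop:proj}
Let the $\Lambda_e$ be diagonalizable, and suppose that $\alpha\le\omega/12$,
$\alpha\le\Delta/8$ and $2\chi\eta\le r$. Then every eigenvalue of $G$ lies
within $\chi\eta$ of some $e+\delta_e^{(s)}$. The spectral projection
$Q_e^{(s)}$ of $G$ for the disc $|z-e-\delta_e^{(s)}|<r$ satisfies
\begin{equation}\label{Qq}
\|Q_e^{(s)}-q_e^{(s)}\|\le\frac{2\chi^2\eta}{r}+\frac{20\chi\alpha}{\Delta}.
\end{equation}
These discs are disjoint, and $\sum_{e,s}Q_e^{(s)}=1$.
\end{proposition}

{\it Proof.} The spectrum of $G$ lies in the disjoint discs
$|z-e|\le2\alpha$. Fix $e$, take $z$ in its disc, and write $P=P_e$. Since
$|z-e|$ and $\|M\|$ are at most $\Delta/4$, the block $\Pb(G-z)\Pb$ has an
inverse $D=D(z)$ on ${\rm Ran}\,\Pb$, analytic in $z$, with
$\|D\|\le2/\Delta$. The Schur complement of this block is
\[
S=S_0+(PMP-\Lambda_e-PMDMP),\qquad S_0=\Lambda_e+e-z,
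\]
acting on ${\rm Ran}\,P$, and $\|S-S_0\|\le\eta$. Whenever $S$ is invertible,
so is $G-z$, and
\begin{equation}\label{block}
(G-z)^{-1}=D+(1-DM)\,S^{-1}\,(1-MD).
\end{equation}
(Inverses on a block are extended by zero.) By the definition of $\chi$, the
operator $S$ is invertible if ${\rm dist}(z-e,\spec\,\Lambda_e)>\chi\eta$.
This locates the eigenvalues of $G$.

We have $\|\Lambda_e\|\le\int_0^\infty h=\alpha$ and
$r\le\min\{\alpha,d/2\}$. So the discs $|z-e-\delta_e^{(s)}|<r$ are disjoint
and lie in $|z-e|\le2\alpha$. Since $\chi\eta\le r/2$, they contain all
eigenvalues of $G$ near $e$. On their boundaries,
\[
\|S_0^{-1}\|\le\chi/r,\qquad\|S^{-1}\|\le2\chi/r,\qquad
\|S^{-1}-S_0^{-1}\|\le2\chi^2\eta/r^2 .
\]
Moreover, $\|DM\|$ and $\|MD\|$ are at most $4\alpha/\Delta\le1/2$. Hence the
last term of \eqref{block} differs from $S^{-1}$ by at most
$(10\alpha/\Delta)(2\chi/r)$. Now apply $-\frac1{2\pi\i}\oint\d z$ along the
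boundary. The left side of \eqref{block} gives $Q_e^{(s)}$, the term $D$ gives
zero, and $S_0^{-1}$ gives $q_e^{(s)}$. This proves \eqref{Qq}. \qed

\medskip
Assume \eqref{small}. As $1\le\chi\le\varkappa$, the hypotheses of Proposition
\ref{prop:proj} hold, and
\[
\|Q_e^{(s)}-q_e^{(s)}\|\le36\,\varkappa\alpha\theta<1 .
\]
Projections at distance less than one have equal rank. Thus each of the
$\nu(e)$ discs near $e$ contains an eigenvalue of $G$. By (A3) it contains
exactly one, $\varepsilon_e^{(s)}$, which is semisimple. If $\delta_e^{(s)}$
is simple, this is automatic, because $Q_e^{(s)}$ then has rank one. We also
have
$|\varepsilon_e^{(s)}-e-\delta_e^{(s)}|\le\chi\eta=O(|\lambda|^4)$ and
$0\le2\,{\rm Im}\,\varepsilon_e^{(s)}\le4\alpha<\omega'$. Theorem
\ref{thm:gen} now gives
\begin{equation}\label{expansion}
\Phi_t-W\Pi=\sum_{\{e,s:\ \varepsilon_e^{(s)}\ne0\}}
\e^{\i t\varepsilon_e^{(s)}}\,WQ_e^{(s)}-U(t),\qquad
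\|U(t)\|\le\frac{4\alpha}\omega\,\e^{-\omega't}.
\end{equation}
Since $\|W\|\le4/3$ and $\|q_e^{(s)}\|\le\chi$,
\begin{equation}\label{WQ}
\|WQ_e^{(s)}-q_e^{(s)}\|
\le\tfrac43\|Q_e^{(s)}-q_e^{(s)}\|+\frac{4\chi\alpha}{\omega}
\le52\,\varkappa\alpha\theta .
\end{equation}
Insert \eqref{expansion} into \eqref{elements}, and set
\[
R_1={\rm Tr}\,\big(\rb_0\,(WQ_e^{(s)}-q_e^{(s)})\varphi_{\ut,\us}\big),\qquad
R_2(t)=-{\rm Tr}\,\big(\rb_0\,U(t)\varphi_{\ut,\us}\big).
\]
The range of $q_e^{(s)}$ is contained in the span of the
$\varphi_{\ut',\us'}$ with $e(\us',\ut')=-e$, so we arrive at \eqref{main}.
The Hilbert--Schmidt norms of $\rb_0$ and $\varphi_{\ut,\us}$ are at most one.
Hence \eqref{rem} follows from \eqref{expansion}, \eqref{WQ} and
\eqref{alpha}. \qed

\appendix

\section{The level shift operators}\label{app:lso}

Identify $\varphi_{\ut,\us}$ with $\varphi_\ut\otimes\varphi_\us$. The
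matrices $v_j$ are real and symmetric, so $v_j^\ell$ and $v_j^{\rm r}$ become
$v_j\otimes1$ and $1\otimes v_j$. In \cite[Section 3.2 and Appendix B]{MBS},
the level shift operator is defined as $-P_eI(L_0-e+\i0)^{-1}IP_e$. There
$P_e$ includes the projection onto $\Omega$, $L_0=L+\d\Gamma(u)$, and
\[
I=\sum_j\lambda_j\Big\{v_j^\ell\otimes\phi(g_{j\beta})
-v_j^{\rm r}\otimes2^{-1/2}
\big[a^*(g_{j\beta})+a(\e^{-\beta u}g_{j\beta})\big]\Big\}.
\]
On vectors containing no bosons, $I$ acts as
$2^{-1/2}\sum_k\lambda_k(v_k^\ell-v_k^{\rm r})\otimes a^*(g_{k\beta})$. By the
definition of $g_\beta$, the function
$w(u)=\int_{S^2}\overline{g_{j\beta}}\,g_{k\beta}\,\d\Sigma$ satisfies
$\e^{-\beta u}w(u)=\overline{w(-u)}$. Therefore
\[
\tfrac12\langle\e^{-\beta u}g_{j\beta},\e^{\i tu}g_{k\beta}\rangle
=\overline{C_{jk}(t)},
\qquad\text{and so}\qquad
\langle\Omega|I\e^{\i tL_0}I|\Omega\rangle=-K_1(t).
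\]
Using $(x+\i0)^{-1}=-\i\int_0^\infty\e^{\i tx}\,\d t$, we recover \eqref{lso}.
In particular, the decoherence rates computed from $\Lambda_e$ in \cite{MBS}
refer to the same operators as Theorem \ref{thm:main}.

\section{Proofs of Propositions \ref{prop:unif} and \ref{prop:jordan}}
\label{app:ratio}

{\it Proof of Proposition \ref{prop:unif}.} We show that
$\eta\le C\lambda_2^2|\lambda|^2$ for small $\lambda$. The bounds on $K$ and
$\cal T$ also hold for small complex couplings, and the iterates
${\cal T}^n(L)$ converge uniformly. Thus $M$ is a convergent power series in
$\lambda_1,\lambda_2$, with terms of even total degree at least two. By
\eqref{gen2}, its quadratic part is $\Lambda$.

In the basis $\varphi_{\ut,\us}$, the operators $L,v_1^\ell,v_1^{\rm r}$ are
diagonal, while $v_2^\ell,v_2^{\rm r}$ flip one spin. So the coefficient of
$\lambda_2^0$ in $K$ is diagonal, and the coefficient of $\lambda_2^1$ only
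connects basis vectors that differ by one flip. This property is stable under
sums, products and limits, so $M$ has it too. A flip changes $e$, by
hypothesis. Hence $P_eMP_e$ has no term linear in $\lambda_2$, and
$P_eM\Pb_e$ and $\Pb_eMP_e$ are $O(|\lambda_2||\lambda|)$.

If $\lambda_2=0$, all factors in \eqref{weight} commute, and the sum
exponentiates as in \eqref{Z}:
\[
\Phi_t=\e^{\i tL}\exp\int_0^t(t-s)\,\e^{-\i sL}K_1(s)\,\d s
=\exp\big(\i t(L+\Lambda)+B+o(1)\big),\qquad t\to\infty,
\]
with $B$ constant. All these operators are diagonal, and so are $G$ and $W$.
As $\|\Lambda\|\le\alpha<\omega-4\alpha$, comparison with \eqref{gen1} shows
that $W\e^{\i t(M-\Lambda)}\to\e^B$. This forces $M=\Lambda$ at
$\lambda_2=0$.

Thus, for general $\lambda$, each term of $P_e(M-\Lambda)P_e$ has degree at
least four and contains $\lambda_2^2$. The bound on $\eta$ follows. For
$\lambda_2\ne0$ the hypotheses give $r\ge c'\lambda_2^2$, and hence
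$\chi^2\eta/r\le C'|\lambda|^2$, uniformly in the ratio. Use this in
Proposition \ref{prop:proj} and in the first inequality of \eqref{WQ}; the
rest of the proof of Theorem \ref{thm:main} is unchanged. The case
$\lambda_2=0$ is a single fixed ratio. \qed

\medskip
{\it Proof of Proposition \ref{prop:jordan}.} With $\vartheta=0$ we have
$g_{1\beta}=\sqrt{u/(1-\e^{-\beta u})}\,\e^{-u^2}$ and
$g_{2\beta}=\i u\,g_{1\beta}$. So (A2) holds, and (A1) is vacuous. Write
$C=C_{11}$. Then $C_{12}=C'=-C_{21}$ and $C_{22}=-C''$, and the numbers
$b_{jk}={\rm Re}\int_0^\infty C_{jk}$ are
\[
b_{11}=2\pi^2/\beta=:b,\qquad b_{21}=-b_{12}=C(0)=:c>0,\qquad b_{22}=0 .
\]
Each weight \eqref{weight} commutes with $A\mapsto A^*$ and with
$A\mapsto S^yAS^y$, because each of its $2n$ factors $Y_p$ anticommutes with
both maps. The iteration \eqref{T} passes these symmetries on to $\i G$.
Therefore $\i G$ preserves the real span of $S^z$ and $S^x$. For $A$ in this
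span, $[v_k,A]$ is a multiple of $S^y$ and anticommutes with $v_j$. Hence
$\i\Lambda A=-2\sum_{j,k}\lambda_j\lambda_kb_{jk}\,v_j[v_k,A]$. In the basis
$S^z,S^x$, the restriction of $\i G$ is the real matrix
\[
4\lambda_1\begin{pmatrix}0&c\lambda_2\\-c\lambda_2&-b\lambda_1\end{pmatrix}
+O(|\lambda|^4),
\]
which depends continuously on $\lambda$. Its discriminant is
$16\lambda_1^2(b^2\lambda_1^2-4c^2\lambda_2^2)+O(|\lambda|^6)$.

Fix a small $\lambda_1>0$, and let $\lambda_2$ run from $b\lambda_1/(4c)$ to
$b\lambda_1/c$. The discriminant changes sign, while the off-diagonal entries
stay nonzero. At a zero of the discriminant, the matrix is a nontrivial Jordan
block. As $W$ is invertible, \eqref{gen1} then contains a nonzero term
proportional to $t\,\e^{\i t\varepsilon}$. For $2\alpha<\omega'$, this term is
not a sum of pure exponentials plus $O(\e^{-\omega't})$. Density matrices span
all matrices, so it appears in \eqref{elements} for some $\rb_0$. \qed

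\medskip
{\bf Remark.} The constant $C_1$ cannot be independent of $H_\s$. Take $N=1$,
$H_\s=B_1S^z$, $\lambda_1=0$ and $g_2=|k|^{-1/2}\e^{-|k|^2}$. Let $Q$ be the
projection belonging to the simple eigenvalue $e=2B_1$. First order
perturbation theory gives, at fixed $B_1>0$,
\[
\langle\varphi_{-,+},Q\varphi_{+,-}\rangle
=\frac{\langle\varphi_{-,+},\Lambda\varphi_{+,-}\rangle}{4B_1}
+O(\lambda_2^4).
\]
By \eqref{K1} and \eqref{lso}, the modulus of the numerator tends to
$2b\lambda_2^2$ as $B_1\to0$. The bound on $W-1$ is uniform in $B_1$. So the
best constant $C_1$ grows at least like $1/B_1=2/\Delta$.

\end{document}
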